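\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\I}{\mathbf 1}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\CHb}{\overline{CH}}

\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sN}{\mathcal N}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ver}{Ver}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
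\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Finite generation of algebraic cycles]{Finite generation of algebraic cycles on the powers of an arbitrary variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be any smooth projective variety over any field.
We prove that there are integers $n$ and $N$ such that, modulo numerical equivalence and with $N$ inverted, every integral cycle on every power of $X$ is a linear combination of exterior products of cycles on the first $n$ powers.
No standard conjecture and no finite-dimensionality of motives is assumed.
We show also that if the Hodge conjecture holds for all powers of a complex variety, then it holds integrally for all of them once a single integer is inverted.
There is a finite generation theorem for numerical equivalence modulo every prime, and O'Sullivan's finiteness theorem for Chow groups is extended to all $X$ modulo the intersection of the powers of numerical equivalence.
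\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$ and a smooth projective variety $X$ over it.
By a \emph{coordinate morphism} $X^l \to X^m$ we mean one induced by a map $[1,m] \to [1,l]$.
New cycles on the powers of $X$ can be made from old ones by taking linear combinations, intersection products, and pullbacks and push forwards along coordinate morphisms.
O'Sullivan \cite{OS} asked how much a finite set of cycles generates in this way, and gave two answers for cycles with coefficients in $\Q$.
Modulo rational equivalence, it generates only a finite-dimensional space on each $X^m$.
Modulo numerical equivalence, a well chosen finite set generates everything.
Both answers assume that $X$ is a Kimura variety for the equivalence relation concerned, i.e.\ that its motive is finite-dimensional in the sense of \cite{Kim}.
This is not known in general, even for numerical equivalence, where it would follow from the K\"unneth standard conjecture.

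Here we remove the hypothesis from the second theorem, and at the same time prove it with integral coefficients away from finitely many primes, and with coefficients in any field.
For the first theorem we obtain a partial result.

Write $CH(Y)$ for the integral Chow ring of a smooth projective $Y$, and $\CHb(Y)$ for its quotient by numerical equivalence, which is free of finite rank over $\Z$.
The exterior product of cycles is denoted by $\otimes$.
The following is our main result.

\begin{thm}\label{t:int}
Let $X$ be a smooth projective variety over $F$.
Then there are integers $n, N \ge 1$ such that the following hold for every $m$.
\begin{enumerate}
\renewcommand{\theenumi}{(\alph{enumi})}
\item\label{i:gen}
The $\Z[1/N]$-module $\CHb(X^m) \otimes \Z[1/N]$ is spanned by the cycles
\[
\sigma_*(z_1 \otimes z_2 \otimes \dots \otimes z_r),
\]
where $z_i \in \CHb(X^{m_i})$ with $m_i \le n$ and $\sum m_i = m$, and $\sigma$ permutes the factors of $X^m$.
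\item\label{i:sat}
Let $p$ be a prime which does not divide $N$ and is invertible in $F$.
If the class of $z \in CH(X^m)$ in $H^*_{\text{\'et}}(X^m_{\overline F},\F_p)$ is $0$, then $z$ is numerically equivalent to $pz'$ for some $z' \in CH(X^m)$.
\end{enumerate}
\end{thm}

The force of the theorem is that $n$ and $N$ are independent of $m$.
For a Kimura variety, \ref{i:gen} tensored with $\Q$ gives \cite{OS}, Theorem~1.2.
For a single $m$, one obtains \ref{i:sat} by inverting the discriminant of the intersection form on $\CHb(X^m)$.
That argument cannot treat all $m$ together: already for an elliptic curve, every prime $p \ge 5$ may divide one of these discriminants.
This example, and one showing that $N = 1$ is not always possible, are given in Section~\ref{s:remarks}.

\begin{cor}\label{c:Hodge}
Let $X$ be a smooth projective variety over $\C$ on whose powers homological equivalence with rational coefficients coincides with numerical equivalence.
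Then there is an $N \ge 1$ such that for every $m$ the cycle map
\[
CH(X^m) \otimes \Z[1/N] \to H^*(X^m,\Z[1/N])
\]
has torsion-free cokernel.
In particular, if the Hodge conjecture holds for every power of a smooth projective complex variety, then for some $N$ it holds for every power with coefficients in $\Z[1/N]$.
\end{cor}

The hypothesis of the corollary follows from the Lefschetz standard conjecture for $X$, and so is satisfied by all surfaces, complete intersections and abelian varieties \cite{Kle}.
Some primes must be inverted, because the integral Hodge conjecture fails for hypersurfaces \cite{Kol} and for abelian varieties \cite{EGS}.
The rational Hodge conjecture has recently been announced for abelian varieties with complex multiplication \cite{OAI1} and for products of K3 surfaces \cite{OAI2}.
These results are not used here, but the corollary turns each of them into a statement over $\Z[1/N]$ for all powers of a given variety.

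For a field $k$, write $\CHb(Y;k)$ for the quotient of $CH(Y) \otimes k$ by the kernel of the $k$-valued intersection form.
In characteristic $p$ this can be much smaller than $\CHb(Y) \otimes k$.
The next theorem excludes no prime.

\begin{thm}\label{t:field}
Let $X$ be a smooth projective variety over $F$.
Then there is an $n$ such that, for every field $k$, all the $\CHb(X^m;k)$ are generated from those with $m \le n$ by linear combinations, intersection products, and pullback and push forward along coordinate morphisms.
\end{thm}

We return to rational equivalence.
A \emph{system} is a family $C = (C_m)_{m \ge 0}$ of $\Q$-subalgebras of the $CH(X^m)_\Q$ which is stable under pullback and push forward along coordinate morphisms.
Regard $C_{l+m}$ as a space of correspondences from $X^l$ to $X^m$.
For $r \ge 1$ let $(C_m)^r$ be the span of those elements of $C_m$ which, as correspondences from $X^0$ to $X^m$, are composites of $r$ numerically trivial correspondences belonging to $C$.
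This defines a multiplicative filtration on each $C_m$, which is respected by the pullbacks and push forwards, and $(C_m)^1$ consists of the numerically trivial cycles in $C_m$.

\begin{thm}\label{t:Chow}
Let $X$ be a smooth projective variety over $F$.
Every finite set of cycles on powers of $X$ lies in a finitely generated system $C$ with the following property: for each $m$, the dimension of $C_m/(C_m)^r$ is finite and bounded independently of $r$.
Thus $(C_m)^r$ is independent of $r$ for $r$ large, and $C_m/\bigcap_r (C_m)^r$ is finite-dimensional.
\end{thm}

If $X$ is a Kimura variety for rational equivalence, then $\bigcap_r (C_m)^r = 0$ by \cite{OS}, Theorem~1.1.
The standard conjectures and the Bloch--Beilinson conjectures together predict this vanishing for every $X$.
We do not prove it, so the finite-dimensionality of the $C_m$ themselves remains open in general.
Filtrations by the powers of an equivalence relation go back to H.~Saito \cite{Sai}.

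The three theorems are proved in Sections~\ref{s:intproof}, \ref{s:fieldproof} and \ref{s:Chowproof}.
As in \cite{OS}, the method is to translate them into invariant theory.
It is known that the theorems of Jannsen \cite{Jan} and Deligne \cite{Del} make numerical motives into a super Tannakian category (see for example \cite{MarTab}).
Hence
\[
\CHb(X^m) \otimes \Qb = (V^{\otimes m})^G
\]
for a representation $V$ of a reductive supergroup $G$ over $\Qb$.
The space $V$ is obtained abstractly, and has no evident lattice in which the integral cycles lie.
We choose a lattice, and show in Section~\ref{s:grprep} that its invariant tensors are generated in bounded degree after a localisation.
They are therefore cycles.
Conversely every cycle is a tensor in the lattice: otherwise geometric reductivity would yield an intersection number which is not an integer.
For the primes that had to be inverted there need be no supergroup at all.
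We use instead, in Section~\ref{s:charp}, the fibre functor to the Verlinde category constructed by Coulembier, Etingof and Ostrik \cite{CEO}.

\section{Generated spaces of cycles}\label{s:gen}

Let $k$ be a field.
A \emph{$k$-tensor category} is a pseudo-abelian $k$-linear symmetric monoidal category.
We suppress associativities, and count identities among the symmetries.
If $\Sigma$ is a set of objects, a \emph{word} in $\Sigma$ is a finite, possibly empty, tensor product of members of $\Sigma$.
A morphism between words is \emph{generated} by a set $\Phi$ of such morphisms if it can be obtained from $\Phi$ and the symmetries by linear combinations, composites and tensor products.

We use ungraded motives, as in \cite{OS}, Section~6.
Thus the Chow motive $V = h(X)$ with coefficients in $k$ satisfies
\[
\Hom(V^{\otimes l},V^{\otimes m}) = CH(X^{l+m}) \otimes k.
\]
It is a commutative algebra, with unit $\iota$ and multiplication $\mu$.
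It is also its own dual, with unit $\eta:\I \to V^{\otimes 2}$ and counit $\varepsilon:V^{\otimes 2} \to \I$ given by the diagonal.
The pairing which $\varepsilon$ induces on $\Hom(\I,V^{\otimes m})$ is the intersection form.
The same holds for numerical motives, with $\CHb(X^{l+m};k)$ as hom-spaces.
Systems are defined in either setting as in the introduction, and the next lemma applies to both.

\begin{lem}\label{l:system}
Let $C$ be the system generated by a set $Z$ of cycles on powers of $X$.
Then $C_{l+m}$ is the space of morphisms $V^{\otimes l} \to V^{\otimes m}$ generated by $Z$, $\iota$, $\mu$, $\eta$ and $\varepsilon$.
\end{lem}

\begin{proof}
Call the latter space $D_{l,m}$.
The symmetries and $\iota$, $\mu$, $\eta$, $\varepsilon$ are push forwards of $1$ along coordinate morphisms.
Composites and tensor products of correspondences are defined by operations which preserve $C$.
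Hence $D_{l,m} \subset C_{l+m}$.

Conversely, pullback along a coordinate morphism is composition with a morphism generated by $\iota$ and $\mu$, and push forward is composition with its transpose.
The intersection product is the pullback of the exterior product along a diagonal.
Thus the $D_{0,m}$ form a system containing $Z$.
Finally $\eta$ and $\varepsilon$ identify $D_{l,m}$ with $D_{0,l+m}$.
\end{proof}

A finite set $\Sigma$ of objects of a $k$-tensor category $\sC$ will be called \emph{generating} if every object is a direct summand of a finite direct sum of words in $\Sigma$.
We say that $\sC$ is \emph{of finite type} if, for some generating $\Sigma$, all morphisms between words in $\Sigma$ are generated by finitely many of them.

\begin{lem}\label{l:change}
If $\sC$ is of finite type, then for every generating $\Sigma'$ all morphisms between words in $\Sigma'$ are generated by finitely many of them.
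\end{lem}

\begin{proof}
Let $\Sigma$ be as in the definition, with $\Phi$ a finite set generating the morphisms between its words.
Write the identity of each member of $\Sigma$ as a finite sum of terms $r \circ i$, where the target of $i$ is a word in $\Sigma'$.
Taking tensor products gives such an expression for each word in $\Sigma$.
For a morphism $f$ between words in $\Sigma$, call the $i \circ f \circ r$ its components.
The components of a composite or tensor product are generated by those of the factors.
Those of a symmetry are generated by the components of the $1_S$ for $S \in \Sigma$.
Thus all components of all $f$ are generated by the finitely many components of the $1_S$ and the members of $\Phi$.

Similarly write the identity of each member of $\Sigma'$, and hence of each word in $\Sigma'$, as a sum of terms $r' \circ i'$ factoring through words in $\Sigma$.
A morphism $g$ between words in $\Sigma'$ is then a sum of terms
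\[
(r' \circ r) \circ \bigl(i \circ (i' \circ g \circ r') \circ r\bigr) \circ (i \circ i').
\]
The middle factor is a component, and the outer ones are tensor products of morphisms from a finite list.
\end{proof}

\section{Group representations}\label{s:grprep}

Let $T_m \subset L^{\otimes m}$, for $m \ge 0$, be submodules of the tensor powers of a module $L$.
We say that $(T_m)$ is \emph{generated in degree $\le n$} if each $T_m$ is spanned by the images under $\fS_m$ of tensor products of elements of the $T_j$ with $j \le n$.

The first lemma is a multilinear, integral form of Weyl's polarisation theorem.
It is close to the main theorem of Derksen and Makam \cite{DerMak}, who also use good filtrations.
We give a direct proof of the form we need.

\begin{lem}\label{l:Weyl}
Let $H$ be a split reductive group scheme over $\Z$, with connected fibres, and let $L$ be an $H$-module which is free of finite rank over $\Z$.
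Then for some $n_0, N \ge 1$ the family of the $(L^{\otimes m})^H \otimes \Z[1/N]$ is generated in degree $\le n_0$.
\end{lem}

\begin{proof}
Let $U$ be a free $\Z$-module of the same rank as $L$, with trivial action of $H$, and put $\Gamma = GL(U)$.
Send $v_1 \otimes \dots \otimes v_m \in L^{\otimes m}$ to the map $u_1 \otimes \dots \otimes u_m \mapsto \prod (v_i \otimes u_i)$.
This identifies $L^{\otimes m}$ with $\Hom_\Gamma(U^{\otimes m},\Sym(L \otimes U))$, because $\Sym(L \otimes U)$ is the regular representation of the monoid $\End(U)$.
With $A = \Sym(L \otimes U)^H$ we obtain
\begin{equation}\label{e:SW}
(L^{\otimes m})^H = \Hom_\Gamma(U^{\otimes m},A),
\end{equation}
compatibly with products and permutations.

The graded ring $A$ is finitely generated (\cite{Ses}, Theorem~2).
Choose $n_0$ so that $W = A_1 \oplus \dots \oplus A_{n_0}$ generates it, and put $S = \Sym W$.
Over $\Q$ there is a finite $\Gamma$-equivariant free resolution
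\begin{equation}\label{e:res}
0 \to S \otimes W_c \to \dots \to S \otimes W_1 \to S \to A \to 0
\end{equation}
with the $W_i$ of finite rank.
Choose $\Gamma$-stable lattices in the $W_i$.
After inverting some $N$, the complex \eqref{e:res} is defined over $\Z[1/N]$.
Its homology is finitely generated over $S$ and $\Z$-torsion, so after enlarging $N$ it is exact.
Enlarge $N$ again so that each of the finitely many non-zero modules $W_i$ and $\bigwedge^i W$ is a direct sum of dual Weyl modules, and so that $A_j$ for $j \le n_0$ is a direct summand of a direct sum of copies of $U^{\otimes j}$.
This is possible because these statements hold over $\Q$.
For the rest of the proof the base ring is $\Z[1/N]$.

Call a $\Gamma$-module good if it has a finite filtration by dual Weyl modules.
Good modules have no higher cohomology, and tensor products of good modules are good (\cite{Jantzen}, II.4.13, II.4.21 and Appendix~B).
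Call $M$ acyclic if $H^i(\Gamma,M \otimes M') = 0$ for all $i > 0$ and all good $M'$.
Acyclicity is preserved by direct sums, by extensions, and by tensoring with a good module.
A module with a finite left resolution by acyclic modules is acyclic.
The exact Koszul complexes
\[
\dots \to {\textstyle\bigwedge^2} W \otimes \Sym^{r-2} W \to W \otimes \Sym^{r-1} W \to \Sym^r W \to 0
\]
thus show by induction that $\Sym^r W$ is acyclic, and that so is the kernel $K_r$ of $W \otimes \Sym^{r-1}W \to \Sym^r W$.
The kernel of $W^{\otimes r} \to \Sym^r W$ has a filtration with quotients $W^{\otimes (r-i)} \otimes K_i$, and hence is acyclic.
By \eqref{e:res}, the kernel of $S \to A$ is acyclic.
Since the dual of $U^{\otimes m}$ is good, it follows that
\[
\bigoplus_r \Hom_\Gamma(U^{\otimes m},W^{\otimes r}) \to \Hom_\Gamma(U^{\otimes m},A)
\]
is surjective.

Now $\Hom_\Gamma(U^{\otimes m},U^{\otimes m'})$ is $0$ for $m' \ne m$, and is spanned by the permutations for $m' = m$ \cite{DeCPro}.
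By the choice of $N$, every $\Gamma$-homomorphism $U^{\otimes m} \to A_{j_1} \otimes \dots \otimes A_{j_r}$ with $j_i \le n_0$ is therefore a linear combination of maps $(\varphi_1 \otimes \dots \otimes \varphi_r) \circ \sigma$, where $\sigma \in \fS_m$ and $\varphi_i \in \Hom_\Gamma(U^{\otimes j_i},A_{j_i})$.
The lemma follows by \eqref{e:SW}.
\end{proof}

For the rest of this section, $G$ is an affine supergroup scheme of finite type over $\Qb$ whose representations on super vector spaces are semisimple.
Write $G_0$ for its underlying algebraic group and $H$ for the identity component of $G_0$.
Then $H$ is reductive, and representations of $G$ are the same as compatible representations of $G_0$ and the Lie superalgebra $\mathfrak g$ of $G$ (\cite{Wei}, Theorems~2 and 3).
Let $\sU$ be the algebra generated by $G_0(\Qb)$ and $\mathfrak g$, so that $G$-submodules are the same as graded $\sU$-submodules.
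The invariants $M^G$ and $M^H$ of a $G$-module $M$ include those of odd parity.
We write $x \mapsto x^\natural$ for the equivariant projection of $M$ onto $M^G$.
Symmetric algebras and permutations of tensor factors are now formed with the sign rule.

\begin{lem}\label{l:super}
\begin{enumerate}
\item\label{i:u}
There is a $u \in \sU$ such that $ux = x^\natural$ for every $G$-module $M$ and every $x \in M^H$.
\item\label{i:Hilb}
Let $W$ and $M$ be finite-dimensional $G$-modules, and put $S = \Sym W$.
Then $(S \otimes M)^G$ and $S^H$ are finitely generated $S^G$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{i:u}
If $x \in M^H$ is even, then $\sU x$ is a $G$-submodule of $M$.
By the Poincar\'e--Birkhoff--Witt theorem its dimension is at most $2^s[G_0:H]$, where $s$ is the odd dimension of $\mathfrak g$.
Choose a pair $(M_0,x_0)$ for which $P = \sU x_0$ has maximal dimension.
For any other pair $(M,x)$, the projection $\sU(x_0,x) \to P$ is then bijective.
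Hence there is a unique $G$-homomorphism $P \to M$ sending $x_0$ to $x$.
Since $x_0^\natural$ lies in $P$, we have $x_0^\natural = ux_0$ for some even $u$, and so $x^\natural = ux$.
The case of odd $x$ follows by tensoring $M$ on the right with a trivial odd line.

\ref{i:Hilb}
We use Hilbert's argument.
The ring $S$ is noetherian, so the $S$-submodule of $S \otimes M$ generated by the invariants is generated by finitely many homogeneous invariants $y_i$.
If $y = \sum a_i y_i$ is invariant, then $y = \sum a_i^\natural y_i$.
This proves the first assertion.
By the proof of \ref{i:u}, evaluation at $x_0$ is an isomorphism of $S^G$-modules from $(S \otimes P^\vee)^G$ to $S^H$, which gives the second.
\end{proof}

Let $V$ be a finite-dimensional $G$-module.
Choose a split form of $H$ over $\Z$.
Every representation of $H$ is then defined over $\Q$, so we can choose a $\Z/2$-graded, $H$-stable $\Z$-form $L$ of $V$.
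By a \emph{coefficient ring} we mean a subring $O = O_K[1/N]$ of $\Qb$, where $O_K$ is the ring of integers of a number field $K$ and $N$ is divisible by the discriminant of $K$.
Then $O$ is faithfully flat and unramified over $\Z[1/N]$.
A statement holds \emph{for $O$ large} if it holds for all coefficient rings containing some fixed finite subset of $\Qb$.
Put $V_O = L \otimes O$, and
\[
T_m = V_O^{\otimes m} \cap (V^{\otimes m})^G, \qquad
T'_m = V_O^{\otimes m} \cap (V^{\otimes m})^H = (L^{\otimes m})^H \otimes O.
\]

\begin{prop}\label{p:gen}
There is an $n$ such that, for $O$ large, $(T'_m)^\natural = T_m$ for every $m$ and $(T_m)$ is generated in degree $\le n$.
\end{prop}

\begin{proof}
An expression for the element $u$ of Lemma~\ref{l:super} involves only finitely many scalars, elements of $G_0(\Qb)$ and homogeneous elements of $\mathfrak g$.
For $O$ large the scalars lie in $O$ and the other elements preserve $V_O$, and hence every $V_O^{\otimes m}$.
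Then $(T'_m)^\natural = uT'_m = T_m$.
From this point on, the formation of $T_m$ commutes with enlarging $O$, and $T_m \otimes_O \Qb = (V^{\otimes m})^G$.

By Lemma~\ref{l:Weyl}, $(T'_m)$ is generated in degree $\le n_0$ for $O$ large.
The sign rule does not affect this.
Indeed $H$ preserves parity, so $T'_j$ is spanned by tensors which have a definite parity in each of the $j$ positions.
On a product of such tensors, the signed and unsigned actions of a permutation agree up to sign.

Let $B_m \subset T'_m$ be spanned by the images under $\fS_m$ of the $z \otimes y$ with $z \in T_j$, $y \in T'_{m-j}$ and $j \ge 1$.
We claim that $Q_m = (T'_m/B_m) \otimes_O \Qb$ is $0$ for $m$ large.
Let $U$ be the super vector space $V$ with the trivial action of $G$, and put
\[
S = \Sym(V \otimes U) = \bigoplus_m (V^{\otimes m} \otimes U^{\otimes m})_{\fS_m}.
\]
Write $S^G_+$ for the ideal of elements of positive degree in $S^G$.
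The part of degree $m$ of $S^H/S^G_+S^H$ is $(Q_m \otimes U^{\otimes m})_{\fS_m}$.
By Lemma~\ref{l:super}~\ref{i:Hilb}, there is a $d$ such that this is $0$ for $m > d$.
Every simple $\fS_m$-submodule of $Q_m$ is self-dual, and occurs in $V^{\otimes m}$ and hence in $U^{\otimes m}$.
Thus $Q_m = 0$ for $m > d$, as claimed.

Put $n = d + n_0$.
For $O$ large, $B_m = T'_m$ for the finitely many $m$ with $d < m \le n$.
A product of factors of degree $\le n_0$ with total degree $> d$ has an initial subproduct whose degree lies in $(d,n]$.
It follows that for every $m > d$ the module $T'_m$ is spanned by permutations of the $z \otimes y$ with $z \in T_j$, $y \in T'_{m-j}$ and $1 \le j \le n$.
Now $\natural$ commutes with permutations, and $(z \otimes y)^\natural = z \otimes y^\natural$.
Hence $T_m$ is spanned by permutations of such $z \otimes y$ with $y \in T_{m-j}$.
The result follows by induction on $m$.
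\end{proof}

Suppose now that $V$ carries a non-degenerate even $G$-invariant bilinear form.
We write $\langle -,- \rangle$ for it and for its tensor powers.
For $O$ large it is perfect on $V_O$, and hence on every $V_O^{\otimes m}$.

\begin{lem}\label{l:pairing}
The following holds for $O$ large and every $m$.
Let $\fp$ be a maximal ideal of $O$ with residue characteristic $p$, and let $z \in (T_m)_\fp$ be not divisible by $p$.
Then there are an $e \ge 1$ and a $w \in (T_{me})_\fp$ such that
\[
\langle w,z^{\otimes e} \rangle \notin p^e O_\fp.
\]
\end{lem}

\begin{proof}
Put $M = (V_O^{\otimes m})_\fp$.
The prime $p$ is a uniformiser of $O_\fp$, and $(T_m)_\fp$ is saturated in $M$.
Thus $z$ reduces to a non-zero $H$-invariant vector of $M/pM$.
By geometric reductivity over $O_\fp$ (\cite{Ses}, Theorem~1), there is an $H$-invariant homogeneous polynomial $f$ on $M$, of some degree $e \ge 1$ and with coefficients in $O_\fp$, such that $f(z)$ is a unit.
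The coefficient of $t_1 \cdots t_e$ in $f(t_1x_1 + \dots + t_ex_e)$ defines an $H$-invariant linear form $M^{\otimes e} \to O_\fp$, whose value at $z^{\otimes e}$ is $e!f(z)$.
This form is $\langle w',- \rangle$ for some $w' \in (T'_{me})_\fp$.
By Proposition~\ref{p:gen}, $w = w'{}^\natural$ lies in $(T_{me})_\fp$.
Since $z^{\otimes e}$ is $G$-invariant,
\[
\langle w,z^{\otimes e} \rangle = \langle w',z^{\otimes e} \rangle = e!f(z).
\]
The $p$-adic valuation of $e!$ is at most $(e-1)/(p-1) < e$.
\end{proof}

\section{Tensor categories in positive characteristic}\label{s:charp}

In this section $k$ is an algebraically closed field of characteristic $p > 0$.
The Verlinde category $\Ver_p$ is a semisimple rigid $k$-tensor category whose simple objects $L_1 = \I, L_2, \dots, L_{p-1}$ are self-dual.
We need three facts about it.
\begin{enumerate}
\item\label{i:CEO}
Let $\sC$ be a semisimple abelian rigid $k$-tensor category with $\End(\I) = k$, in which the length of $M^{\otimes m}$ is finite and grows at most exponentially with $m$ for every $M$.
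Then there is a $k$-linear symmetric tensor functor $\omega:\sC \to \Ver_p$ (\cite{CEO}, Theorem~1.1; semisimple categories are Frobenius exact).
\item\label{i:Ven}
If $R$ is a finitely generated commutative ind-algebra in $\Ver_p$, then the $k$-algebra $\Hom(\I,R)$ is finitely generated and $R$ is a finite module over it (\cite{Ven}, Theorem~1.2).
\item\label{i:EOV}
We have $\Sym^p L_i = 0$ for $i > 1$ \cite{EOV}.
\end{enumerate}
The passage to $p$th powers in the next proof follows \cite{Ven}.

\begin{lem}\label{l:Tann}
Let $\sC$ be as in \ref{i:CEO}, and suppose that $\sC$ has a finite generating set of objects.
Then there are a full tensor subcategory $\sT \simeq \Rep(\Gamma)$ of $\sC$, with $\Gamma$ a linearly reductive affine group scheme of finite type over $k$, and an object $M_0$ of $\sC$, such that every simple object of $\sC$ is a direct summand of $T \otimes M_0$ for some $T$ in $\sT$.
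\end{lem}

\begin{proof}
The coend of $\omega$ is the commutative Hopf ind-algebra
\[
R = \bigoplus_S R_S, \qquad R_S = \omega(S)^\vee \otimes \omega(S),
\]
in $\Ver_p$, where $S$ runs over the simple objects of $\sC$ up to isomorphism.
The product $R_S \cdot R_{S'}$ is the sum of the $R_{S''}$ for $S''$ a summand of $S \otimes S'$.
In particular $R$ is finitely generated.
Each $R_S$ is a matrix coalgebra, whose subbicomodules correspond to subobjects of $\I$.
Hence every subcoalgebra of $R$ is a sum of some of the $R_S$.

Regard $B = \Hom(\I,R)$ as a subalgebra of $R$, and let $B' \subset B$ be the $k$-subalgebra of $p$th powers.
By \ref{i:Ven}, $B'$ is finitely generated and $R$ is a finite $B'$-module.
We claim that $B'$ is a Hopf subalgebra.
For $b \in B$, the coproduct of $b$ lies in the ordinary commutative ring $\Hom(\I,R \otimes R)$.
It is the sum of an element of $B \otimes B$ and of composites
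\[
\I \to L_i \otimes L_i \xrightarrow{f \otimes g} R \otimes R
\]
with $i > 1$.
The $p$th power of such a composite factors through $\Sym^p L_i \otimes \Sym^p L_i$, and so is $0$ by \ref{i:EOV}.
Thus the coproduct of $b^p$ lies in $B' \otimes B'$.
The antipode clearly preserves $B'$, and the claim follows.

The $S$ with $R_S \subset B'$ are therefore the simple objects of a full rigid tensor subcategory $\sC'$, which has a finite generating set.
Since $R$ is finite over $B'$, there is an $M_1$ such that every simple object of $\sC$ is a summand of $S \otimes M_1$ for some simple $S$ in $\sC'$.

For $S$ simple in $\sC'$, the object $R_S$ is a sum of copies of $\I$.
Hence $\omega(S)$ is a sum of copies of a single invertible object.
This grades $\sC'$ by the finite group of isomorphism classes of invertible objects of $\Ver_p$.
Let $\sT$ be the neutral component.
It has a finite generating set, and $\omega$ restricts to a fibre functor from $\sT$ to vector spaces.
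Thus $\sT \simeq \Rep(\Gamma)$ with $\Gamma$ of finite type, and $\Gamma$ is linearly reductive because $\sT$ is semisimple.
Let $M_2$ be the direct sum of one simple object from each non-zero component of $\sC'$.
Then $M_0 = M_2 \otimes M_1$ has the required property.
\end{proof}

\begin{prop}\label{p:charp}
A category $\sC$ as in Lemma~\ref{l:Tann} is of finite type.
\end{prop}

\begin{proof}
By Nagata's theorem (\cite{DemGab}, IV, \S 3, 3.6), $\Gamma^0$ is diagonalisable and $\Gamma/\Gamma^0$ has order prime to $p$.
The algebra $A$ of functions on $\Gamma/\Gamma^0$ is a separable commutative algebra in $\sT$, with $\Hom(\I,A) = k$.
The $A$-modules in $\sC$ thus form a semisimple rigid $k$-tensor category $\sC_A$, in which every object is a summand of a free module.
Those lying in $\sT$ form a subcategory equivalent to $\Rep(\Gamma^0)$.
Its simple objects are invertible, and form a finitely generated abelian group $\Lambda$.

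We show first that $\sC_A$ is of finite type.
By Lemma~\ref{l:Tann}, every simple $A$-module is a summand of $\chi \otimes_A (A \otimes M_0)$ for some $\chi \in \Lambda$.
Thus $\Lambda$ has finitely many orbits on the simple $A$-modules.
The stabiliser of $S$ is finite, because its members are summands of $S \otimes_A S^\vee$.
A free subgroup of finite index in $\Lambda$ therefore acts freely with finitely many orbits.
Let $\chi_1,\dots,\chi_t$ be a basis of such a subgroup, and $S_0 = A,S_1,\dots,S_r$ be representatives for its orbits.
Put $\Sigma = \{\chi_i^{\pm 1}\} \cup \{S_j\}$.
Each simple $A$-module is isomorphic to exactly one of the \emph{standard words}
\[
\chi_1^{a_1} \otimes_A \dots \otimes_A \chi_t^{a_t} \otimes_A S_j, \qquad a_i \in \Z.
\]
Let $\Phi$ consist of mutually inverse isomorphisms between the empty word and each of $S_0$ and the $\chi_i \otimes_A \chi_i^{-1}$, together with the embeddings and projections for a decomposition of each $S_i \otimes_A S_j$ into standard words.
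By induction on length, every word in $\Sigma$ is a direct sum of standard words, with embeddings and projections generated by $\Phi$.
The only non-zero morphisms between standard words are scalar multiples of identities.
Hence $\Phi$ generates all morphisms between words in $\Sigma$.

Now let $V$ be a generating object of $\sC$.
Then $A \otimes V$ generates $\sC_A$.
By Lemma~\ref{l:change}, there is a finite set $\Phi'$ of $A$-linear morphisms $A \otimes V^{\otimes l} \to A \otimes V^{\otimes m}$ which generates all of them in $\sC_A$.
Regard its members as morphisms in $\sC$ between words in $\{A,V\}$.
Add the unit and multiplication of $A$, a retraction $A \to \I$ of the unit, and the components of morphisms which exhibit $A$ as a summand of a sum of tensor powers of $V$.
The tensor product over $A$ of two morphisms of free modules is expressed in terms of their tensor product in $\sC$ by means of symmetries and the unit and multiplication of $A$.
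The enlarged set thus generates $A \otimes f$ for every $f:V^{\otimes l} \to V^{\otimes m}$.
Composing with the unit and its retraction gives $f$ itself.
The last group of added morphisms then gives all morphisms between words in $\{A,V\}$.
\end{proof}

\section{Numerical motives}\label{s:num}

For a field $k$, let $\sN(k)$ be the $k$-tensor category of ungraded numerical motives with coefficients in $k$ generated by $V = h(X)$.
It is rigid, and $\End(\I) = k$.
The following lemma is Jannsen's theorem \cite{Jan}.
We recall the argument, because we need it also for coefficients of characteristic $p$.

\begin{lem}\label{l:ss}
The category $\sN(k)$ is semisimple abelian, and there is a $b$ such that $\dim_k \End(V^{\otimes m}) \le b^{2m}$ for every $m$.
\end{lem}

\begin{proof}
Choose a cohomology theory $H^*$ on smooth projective varieties over $\overline F$, with K\"unneth formula, duality and cycle classes, whose coefficient field $K$ has the same characteristic as $k$.
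If that characteristic is $0$ or is different from the characteristic of $F$, we can use \'etale cohomology with coefficients $\Q_\ell$ or $\F_p$, with the Tate twist trivialised.
Otherwise we use Hodge cohomology \cite{ChaRul}.
We regard $H^*$ as graded modulo $2$.

Let $Y$ be a finite disjoint union of powers of $X$, and let $E$ be the $K$-algebra of endomorphisms of $H^*(Y_{\overline F})$ spanned by the correspondences defined over $F$.
By the trace formula, $\CHb(Y \times Y;K)$ is the quotient of $E$ by the kernel of the form which sends $(f,g)$ to the supertrace of $f \circ g$.
The elements of the radical of $E$ are even and nilpotent, so they have supertrace $0$.
The radical thus lies in the kernel of the form.
Hence $\CHb(Y \times Y;K)$ is semisimple, of dimension at most $(\dim H^*(Y_{\overline F}))^2$.
The formation of $\CHb(-;k)$ commutes with extension of the field $k$, and prime fields are perfect.
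The same conclusions therefore hold with $k$ for $K$.
The lemma follows by \cite{Jan}, Lemma~2, with $b = \dim H^*(X_{\overline F})$.
\end{proof}

By Lemma~\ref{l:ss} and Deligne's theorem \cite{Del}, $\sN(\Qb)$ is the category of those finite-dimensional representations of an affine supergroup scheme $G$ on which a given point of $G$ acts by parity.
Since $V$ generates the category, $G$ is of finite type.
Every finite-dimensional representation of $G$ is the sum of one in $\sN(\Qb)$ and the parity shift of another, and hence is semisimple.
Section~\ref{s:grprep} therefore applies to $G$ and $V$, with the bilinear form given by $\varepsilon$.
We have
\begin{equation}\label{e:inv}
\CHb(X^m) \otimes \Qb = (V^{\otimes m})^G.
\end{equation}
Under this identification exterior products become tensor products, permutations of the factors of $X^m$ become signed permutations, and the intersection form becomes $\langle -,- \rangle$.

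\section{Proof of Theorem~\ref{t:int}}\label{s:intproof}

Let $n$ be as in Proposition~\ref{p:gen}.
Regard $\Lambda_m = \CHb(X^m) \otimes O$ as a submodule of $(V^{\otimes m})^G$ by \eqref{e:inv}.
Choose $O = O_K[1/N]$ so large that Proposition~\ref{p:gen} and Lemma~\ref{l:pairing} apply, and that $T_j \subset \Lambda_j$ for the finitely many $j \le n$.
We show that
\begin{equation}\label{e:lattice}
\Lambda_m = T_m \quad \text{for every } m.
\end{equation}

Since $(T_m)$ is generated in degree $\le n$, we have $T_m \subset \Lambda_m$ for every $m$.
Both are $O$-lattices spanning $(V^{\otimes m})^G$, so they have the same span over $K$.
If they were different, there would be a maximal ideal $\fp$ of $O$, of residue characteristic $p$, and a $z \in (T_m)_\fp$ which is divisible by $p$ in $(\Lambda_m)_\fp$ but not in $(T_m)_\fp$.
Let $e$ and $w$ be as in Lemma~\ref{l:pairing}.
Then $w$ lies in $(\Lambda_{me})_\fp$, and $z^{\otimes e}$ lies in $p^e(\Lambda_{me})_\fp$.
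Intersection numbers of cycles are integers, so $\langle w,z^{\otimes e} \rangle \in p^eO_\fp$.
This contradiction proves \eqref{e:lattice}.

It follows that $(\Lambda_m)$ is generated in degree $\le n$.
Since $O$ is faithfully flat over $\Z[1/N]$, this gives \ref{i:gen}.

Let $p$ and $z$ be as in \ref{i:sat}.
The class of $z$ in $H^*_{\text{\'et}}(X^m_{\overline F},\Z_p)$ is divisible by $p$, so the class of $z^{\otimes e}$ is divisible by $p^e$.
Hence $p^e$ divides the intersection number of $z^{\otimes e}$ with every cycle on $X^{me}$.
By \eqref{e:lattice} and Lemma~\ref{l:pairing}, the image of $z$ in $(\Lambda_m)_\fp$ is divisible by $p$ for every $\fp$ above $p$.
Thus the image of $z$ in $\Lambda_m/p\Lambda_m$ is $0$.
By faithful flatness, so is its image in $\CHb(X^m)/p\CHb(X^m)$.
This proves \ref{i:sat}.

We now deduce Corollary~\ref{c:Hodge}.
Enlarge $N$ so that $H^*(X,\Z[1/N])$ is torsion-free.
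By the K\"unneth formula, every $H^*(X^m,\Z[1/N])$ is then torsion-free.
Let $p$ be a prime not dividing $N$, and let $\alpha$ be a class for which $p\alpha$ lies in the image of the cycle map.
After multiplying by a power of $N$, we may suppose that $\alpha$ is integral and that $p\alpha$ is the class of some $z \in CH(X^m)$.
By \ref{i:sat} and the comparison theorem, $z$ is numerically equivalent to some $pz'$.
By hypothesis $z$ and $pz'$ have the same rational cohomology class.
Hence $\alpha$ is the class of $z'$ in $H^*(X^m,\Z[1/N])$, and the cokernel is torsion-free.

If the Hodge conjecture holds for the powers of $X$, then homological and numerical equivalence coincide on them \cite{Kle}.
Every Hodge class with coefficients in $\Z[1/N]$ is then torsion in the cokernel, and so is $0$ there.
This proves the last statement of the corollary.

\section{Proof of Theorem~\ref{t:field}}\label{s:fieldproof}

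The system generated by the cycles on the $X^j$ for $j \le n$ commutes with extension of the coefficient field.
It is thus enough to treat one field of each characteristic.
Let $N$ be as in Theorem~\ref{t:int}.
If $N$ is invertible in $k$, then the integer $n$ of that theorem has the required property, because $\CHb(X^m;k)$ is a quotient of $\CHb(X^m) \otimes k$.

Let $p$ be a prime dividing $N$, and take $k = \overline{\F}_p$.
By Lemma~\ref{l:ss} and Proposition~\ref{p:charp}, $\sN(k)$ is of finite type.
By Lemma~\ref{l:change}, all morphisms between tensor powers of $V$ are generated by finitely many of them.
These are cycles on the $X^j$ for $j$ at most some $n_p$.
By Lemma~\ref{l:system}, the system they generate contains every $\CHb(X^m;k)$.
The maximum of $n$ and the finitely many $n_p$ therefore satisfies the conditions of Theorem~\ref{t:field}.

\section{Proof of Theorem~\ref{t:Chow}}\label{s:Chowproof}

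By Theorem~\ref{t:int}, we can add finitely many cycles to the given set so that the system $C$ it generates maps onto $\CHb(X^m) \otimes \Q$ for every $m$.
Let $\sD$ be the additive envelope of the category with objects the $V^{\otimes m}$ and hom-spaces the $C_{l+m}$.
By Lemma~\ref{l:system}, its morphisms between tensor powers of $V$ are generated by finitely many
\[
t_i:V^{\otimes a_i} \to V^{\otimes b_i}.
\]
Let $\sJ$ be the tensor ideal of numerically trivial morphisms in $\sD$.
Then
\[
(C_m)^r = \sJ^r(\I,V^{\otimes m}),
\]
and $\sD/\sJ$ is a full subcategory of $\sN(\Q)$.
Put $W = \bigoplus_i V^{\otimes (a_i+b_i)}$, and
\[
M_m = \bigoplus_{j \ge 0} \Hom_{\sN(\Q)}(\I,\Sym^j W \otimes V^{\otimes m}).
\]
Then $M_m$ is a graded module over the graded algebra $M_0$.
Let $I$ be the ideal of elements of positive degree in $M_0$.
Extending scalars to $\Qb$ and applying Lemma~\ref{l:super}~\ref{i:Hilb} shows that $M_m/IM_m$ is finite-dimensional.
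It will thus suffice to construct for each $r$ a surjection
\begin{equation}\label{e:surj}
M_m/IM_m \to C_m/(C_m)^r.
\end{equation}

We use the splitting theorem of Andr\'e and Kahn (\cite{AndKah}, Theorems~13.2.1 and 15.3.5), in the following form.
Let $\sA$ be a small additive $\Q$-linear symmetric monoidal category with $\End(\I) = \Q$.
Let $\overline{\sA}$ be its quotient by a nilpotent tensor ideal, and suppose that the endomorphism algebras in $\overline{\sA}$ are finite-dimensional and semisimple.
Then $\sA \to \overline{\sA}$ has a $\Q$-linear symmetric monoidal section.

By Lemma~\ref{l:ss} this applies to $\sA = \sD/\sJ^r$ and $\overline{\sA} = \sD/\sJ$.
Let $s$ be a section, and use its monoidal structure to identify $s(V^{\otimes m})$ with $V^{\otimes m}$.
Write $\overline{t}_i$ for the image of $t_i$ in $\overline{\sA}$.
By means of the image under $s$ of the autoduality of $V$, the difference $t_i - s(\overline{t}_i)$ corresponds to a morphism $V^{\otimes (a_i+b_i)} \to \I$ in $\sJ/\sJ^r$.
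These morphisms are the components of a morphism $\nu:W \to \I$.

Consider the finite sums of morphisms in $\sA$ of the form
\[
\rho(f) = (\nu^{\otimes j} \otimes 1) \circ s(f), \qquad
f \in \Hom_{\overline{\sA}}(V^{\otimes l},W^{\otimes j} \otimes V^{\otimes m}).
\]
They include the symmetries and the $t_i$, and they are closed under composites and tensor products.
Hence they comprise all morphisms $V^{\otimes l} \to V^{\otimes m}$ in $\sA$.
Since $\nu^{\otimes j}$ is invariant under $\fS_j$, the morphism $\rho(f)$ depends only on the composite of $f$ with the projection onto $\Sym^j W \otimes V^{\otimes m}$.
Taking $l = 0$ gives a surjection
\[
\rho:M_m \to C_m/(C_m)^r,
\]
with $\rho(af) = \rho(a)\rho(f)$ for $a \in M_0$.
If $a \in I$, then $\rho(a)$ is a numerically trivial endomorphism of $\I$, and so is $0$.
Thus $\rho$ induces the surjection \eqref{e:surj}, and Theorem~\ref{t:Chow} is proved.

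\section{Concluding remarks}\label{s:remarks}

The integer $N$ cannot be omitted from Theorem~\ref{t:int}~\ref{i:gen}.
Take $F = \R$ and $X = \Spec(\C)$.
For $m \ge 1$ every point of $X^m$ has degree $2$, while an exterior product of two or more cycles on positive powers of $X$ has degree divisible by $4$.
We do not know whether finite generation holds over $\Z$ itself when all the operations of Theorem~\ref{t:field} are allowed.

Supergroups do not suffice for numerical motives modulo $p$.
Let $X$ be a complex elliptic curve without complex multiplication, and let $p \ge 5$.
The motive $M = h^1(X)$ is defined integrally and has rank $-2$.
The motives $\Sym^3 M$ and $\bigwedge^{p-1} M$ are defined over $\Z_{(p)}$.
The first has no cohomology.
The cohomology of the second is an irreducible representation of dimension $p$ of the Hodge group $SL_2$.
Every endomorphism of $\bigwedge^{p-1} M$ thus acts on cohomology as a scalar in $\Z_{(p)}$, and has trace divisible by $p$.
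It follows that $\Sym^3 M$ and $\bigwedge^{p-1} M$ are both $0$ in $\sN(\overline{\F}_p)$, although $M$ is not.
A super vector space with these two vanishing properties is $0$.
Hence $\sN(\overline{\F}_p)$ has no super fibre functor.

In the same example, the projector defining $\bigwedge^{p-1} M$ is a non-zero idempotent in $\CHb(X^{2p-2}) \otimes \Z_{(p)}$, so it is not divisible by $p$.
All its intersection numbers are divisible by $p$.
Thus $p$ divides the discriminant of $\CHb(X^{2p-2})$, as was asserted in the introduction.
In particular, vanishing in cohomology modulo $p$ cannot be weakened in Theorem~\ref{t:int}~\ref{i:sat} to numerical triviality modulo $p$.

Finally, \eqref{e:lattice} says more than Theorem~\ref{t:int}.
For any smooth projective $X$, it identifies the lattices $\CHb(X^m) \otimes O$, for all $m$ simultaneously, with the invariant tensors in the powers of a single free $O$-module.
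Away from finitely many primes, the integral numerical cycles on the powers of $X$ are thus described by invariant theory, whether or not the standard conjectures hold for $X$.

\end{document}
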